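# The exact moment–mixing range of the invariance principle for distance covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Kroll proved an invariance principle for the sequential distance covariance in metric spaces. They assume $p$ moments and $\beta$-mixing at rate $n^{-r}$, with $4/p+6/r<1$. Hilbert-space methods reach $2/p+1/r<1$ and need finite variance. We show that the exact range is $r>1$ and $4/p+1/r\le 3$, and that $\alpha$-mixing suffices. For each Euclidean marginal law and each $r>1$, we give an integral criterion that is necessary and sufficient over the mixing class. For independent observations in any separable metric space of negative type, we characterise when the invariance principle holds. Moments of order $4/3$ suffice there, and this order is optimal. Consequently, the pivotal test of Dette and Kroll extends to data with infinite variance.

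## 1. Setting and previous results

Let $\mathcal X,\mathcal Y$ be separable metric spaces of negative type, a class that contains the spaces of strong negative type used in [DK]. Write $|x|$ for the distance from $x$ to a fixed base point (the origin in Euclidean space).

Let $Z_i=(X_i,Y_i)$, $i\ge1$, be strictly stationary, and let $Z=(X,Y)$ and $Z'=(X',Y')$ be independent copies of $Z_1$. We always assume $E|X|+E|Y|<\infty$. Put
$$A(x,x')=Ed(x,X)+Ed(x',X)-d(x,x')-Ed(X,X'),$$
and define $B(y,y')$ in the same way from $Y$. As in [L, DK],
$$\operatorname{dcov}(X,Y)=E[A(X,X')B(Y,Y')],\qquad \operatorname{dcor}=\frac{\operatorname{dcov}(X,Y)}{\sqrt{\operatorname{dcov}(X,X)\operatorname{dcov}(Y,Y)}}.$$
A subscript $k$ means that the quantity is evaluated at the empirical law of $Z_1,\dots,Z_k$. Undefined values are set to $0$. Let
$$D=\big(\operatorname{dcov}(X,Y),\operatorname{dcov}(X,X),\operatorname{dcov}(Y,Y)\big).$$

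We say that the **invariance principle (IP)** holds if
$$G_n(\lambda):=\frac{\lfloor n\lambda\rfloor}{\sqrt n}\,(D_{\lfloor n\lambda\rfloor}-D)\ \rightsquigarrow\ \Gamma^{1/2}W(\lambda)\quad\text{in }(\ell^\infty[0,1])^3$$
for some covariance matrix $\Gamma$, where $W$ is a standard Brownian motion in $\mathbb R^3$. Up to a deterministic $O(n^{-1/2})$ term, this is the conclusion of the main theorem of [DK].

The strong mixing coefficients are $\alpha_0=1$ and
$$\alpha_j=\sup_k\ \sup\big\{|P(E\cap F)-P(E)P(F)|:\ E\in\sigma(Z_i,i\le k),\ F\in\sigma(Z_i,i\ge k+j)\big\}.$$
They are at most the absolute regularity coefficients $\beta_j$.

**Previous results.** Suppose that $X$ and $Y$ have $p$ moments and that the mixing coefficients are $O(j^{-r})$.

- Dette and Kroll [DK, Theorem 1] prove IP under $\beta$-mixing with $p=4+\varepsilon$ and $r>6+24/\varepsilon$. This is the range $4/p+6/r<1$.
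- Diz-Castro, Febrero-Bande and González-Manteiga [DFG, Theorem 2] prove a non-sequential central limit theorem for the Hilbert–Schmidt independence criterion. For the coordinates of $D_n$ and $\beta$-mixing data, their condition becomes $2/p+1/r<1$. They also allow general kernels and near-epoch dependence, which we do not treat.
- Ghoshal and Shao [GS] base resampling-free kernel tests on a Hilbert-space invariance principle with the same rate condition under $\alpha$-mixing.
- Davis, Matsui, Mikosch and Wan [DMMW] treat $\alpha$-mixing Euclidean data. For dependent $X$ and $Y$ they need more than two moments.

Even the sharp Hilbert-space central limit theorem of [MPU] cannot go below two moments here. The embedded variables for the distance variance are square integrable only when $E|X|^2<\infty$.

## 2. Results

**Theorem 1 (exact range).** Let $p\ge1$ and $r>0$. If
$$r>1\qquad\text{and}\qquad \frac4p+\frac1r\le3,\tag{1}$$
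then IP holds whenever $E|X|^p+E|Y|^p<\infty$ and $\alpha_j=O(j^{-r})$. If (1) fails, then IP fails for some real-valued stationary sequence with $p$ moments and $\beta_j=O(j^{-r})$.

| Moments | [DK] | Range $2/p+1/r<1$ | This paper (optimal) |
|---|---|---|---|
| $p=5$ | $r>30$ | $r>5/3$ | $r>1$ |
| $p=3$ | not covered | $r>3$ | $r>1$ |
| $p=2$ | not covered | not covered | $r>1$ |
| $p=3/2$ | not covered | not covered | $r\ge3$ |

Under geometric mixing, any $p>4/3$ suffices.

Theorem 1 follows from finer statements. For a random variable $R\ge0$, $0<u<1$ and $0\le\theta<1$, put
$$Q_R(u)=\inf\{t\ge0:P(R>t)\le u\},$$
$$H_R(u)=E\min(R,Q_R(u))^2=uQ_R(u)^2+\int_u^1Q_R^2,$$
$$I_\theta(R)=\int_0^\infty t^3P(R>t)^{3-\theta}\,dt .$$
Define $f=(f_{XY},f_X,f_Y)$ by
$$f_{XY}(x,y)=E[A(x,X)B(y,Y)],\qquad f_X(x)=EA(x,X)^2,\qquad f_Y(y)=EB(y,Y)^2 .$$
Then $Ef(Z)=D$.

**Theorem 2 (general sufficient condition).** Let $R=1+|X|+|Y|$, and suppose that
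$$\sum_{j\ge0}\int_0^{\alpha_j}H_R(u)^2\,du<\infty.\tag{M}$$
Then the long-run covariance matrix $\Gamma$ of $(2f(Z_i))$ is given by an absolutely convergent series. For every $s>1/2$,
$$\sqrt n\,\Big(\frac{\lfloor n\lambda\rfloor}{n}\Big)^{s}(D_{\lfloor n\lambda\rfloor}-D)\rightsquigarrow\lambda^{s-1}\Gamma^{1/2}W(\lambda)\quad\text{in }(\ell^\infty[0,1])^3,\tag{2}$$
where the limit is $0$ at $\lambda=0$. The case $s=1$ is IP. If $\operatorname{dcov}(X,Y)=0$, the first row and column of $\Gamma$ vanish.

For the first coordinate of (2) alone, it suffices that (M) holds with $R=\sqrt{(1+|X|)(1+|Y|)}$.

For either choice of $R$, each of the following implies (M):

1. $ER^2<\infty$ and $\sum_j\alpha_j<\infty$;
2. $\alpha_j=O(j^{-r})$ with $r>1$, and $I_{1/r}(R)<\infty$;
3. the $Z_i$ are independent, and $I_0(R)<\infty$.

Moreover, $ER^{4/(3-\theta)}<\infty$ implies $I_\theta(R)<\infty$.

**Theorem 3 (necessity for every Euclidean law).** Fix $r>1$ and a law of $(X,Y)$ on $\mathbb R^{d}\times\mathbb R^{d'}$ with finite first moments. The following are equivalent.

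- (a) IP holds for every stationary sequence with this marginal law and $\alpha_j=O(j^{-r})$.
- (b) IP holds for every stationary sequence with this marginal law and $\beta_j=O(j^{-r})$.
- (c) $I_{1/r}(|X|)+I_{1/r}(|Y|)<\infty$.

Write $V=\operatorname{dcov}(X,X)$ and $V_n=\operatorname{dcov}_n(X,X)$. Call $X$ *regular* if
$$t^{4/3}P(|X|>t)\to0\ \text{ as }t\to\infty,\qquad\text{and}\qquad Ef_X(X)^2<\infty.$$
Normal limits below are allowed to be degenerate.

**Theorem 4 (independent observations).** Let the $Z_i$ be i.i.d., in any separable metric spaces of negative type.

- (a) $\sqrt n(V_n-V)$ has a normal limit if and only if $X$ is regular.
- (b) IP holds if and only if both $X$ and $Y$ are regular.
- (c) If $I_0(|X|)<\infty$, and in particular if $E|X|^{4/3}<\infty$, then $X$ is regular. In $\mathbb R^d$, regularity is equivalent to $I_0(|X|)<\infty$.
- (d) If $Y$ is bounded and $\operatorname{dcov}(X,Y)>0$, then $\sqrt n(\operatorname{dcor}_n-\operatorname{dcor})$ has a normal limit if and only if $X$ is regular.

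**Corollary 5 (pivotal inference).** Assume (M) for $R=1+|X|+|Y|$, and let $X$ and $Y$ be non-constant. Put $\Phi(x_1,x_2,x_3)=x_1/\sqrt{x_2x_3}$ and $\tau^2=\nabla\Phi(D)^\top\Gamma\,\nabla\Phi(D)$. For every $s>1/2$,
$$\sqrt n\,\lambda^s(\operatorname{dcor}_{\lfloor n\lambda\rfloor}-\operatorname{dcor})\rightsquigarrow\tau\lambda^{s-1}W_1(\lambda)\quad\text{in }\ell^\infty[0,1].$$
If $\tau>0$ and $\gamma$ is a finite measure on $[0,1]$ with $\gamma((0,1))>0$, then
$$\frac{\operatorname{dcor}_n-\operatorname{dcor}}{\big(\int\lambda^4(\operatorname{dcor}_{\lfloor n\lambda\rfloor}-\operatorname{dcor}_n)^2\,d\gamma\big)^{1/2}}\ \xrightarrow{\ d\ }\ \frac{W_1(1)}{\big(\int\lambda^2(W_1(\lambda)-\lambda W_1(1))^2\,d\gamma\big)^{1/2}}.$$

Thus the tests of $\operatorname{dcor}\le\Delta$ and the confidence intervals of [DK] remain valid under (M), with the same critical values. The assumption $\tau>0$ is also made there.

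**Method and credit.** We do not prove a central limit theorem for the embedded variables, because in general none holds. We use two weaker facts. The triangle inequality makes the influence function $2(f-D)$ much lighter-tailed than the embedded variables. And the quadratic remainder is negligible as soon as the embedded partial sums are $o(n^{3/4})$. Condition (M) controls both.

The embedding is from [L, SSGF], and (4) below is a variant of a bound of Janson [J]. Boundedness of the influence function was studied in [LRR]. The exponent $4/3$ is familiar as a sufficient kernel moment for i.i.d. $U$-statistics [KB]. Truncation at a quantile follows Rio [R95], and the Markov chain in Section 7 is of the type used in [DMR].

## 3. Tools

Put $N(u)=\#\{j\ge0:\alpha_j>u\}$ for $0<u<1$. This function is at least $1$, nonincreasing and right-continuous, and $\alpha_{N(u)}\le u$ when $N(u)$ is finite. If $\alpha_j=O(j^{-r})$, then $N(u)=O(u^{-1/r})$. For independent data, $N\equiv1$.

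Condition (M) says that $\int_0^1NH_R^2<\infty$. Since $NH_R^2$ is nonincreasing, (M) implies
$$u\,N(u)\,H_R(u)^2\to0\qquad(u\to0).\tag{M$_0$}$$
For $R\ge1$, (M$_0$) forces $\alpha_j\to0$, so the sequence is ergodic.

The formula for $H_R$ also shows that, for $0\le\theta<1$,
$$N(u)=O(u^{-\theta})\ \text{ and }\ Q_R(u)=o(u^{-(3-\theta)/4})\quad\Longrightarrow\quad(\mathrm M_0).\tag{3}$$
Indeed, $(3-\theta)/2>1$, so $H_R(u)=o(u^{-(1-\theta)/2})$.

We use three known facts.

**(F1)** ([DMR]; [R17, Chapters 3 and 4].) Let $\eta_i=g(Z_i)$ be real-valued with $\int_0^1NQ_{|\eta_1|}^2<\infty$, and put $T_k=\sum_{i\le k}(\eta_i-E\eta_i)$. Then the series for the long-run variance $\sigma^2\ge 0$ converges absolutely,
$$n^{-1/2}T_{\lfloor n\lambda\rfloor}\rightsquigarrow\sigma W_1(\lambda),\qquad\text{and}\qquad E\max_{k\le n}T_k^2=O(n).$$

**(F2)** (Compare [DP].) If $\eta$ is Hilbert-space valued, $\mathcal B$-measurable and bounded by $M$, then
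$$E\|E(\eta\mid\mathcal A)-E\eta\|\le8M\alpha(\mathcal A,\mathcal B).$$

To see this, take finite partitions $(E_i)\subset\mathcal A$ and $(F_j)\subset\mathcal B$, and put $c_{ij}=P(E_i\cap F_j)-P(E_i)P(F_j)$. For all signs $\epsilon_i,\delta_j$ we have $|\sum c_{ij}\epsilon_i\delta_j|\le4\alpha$. Grothendieck's inequality, whose real constant is less than $2$, gives $|E\langle\zeta,\eta-E\eta\rangle|\le8M\alpha$ for simple $\eta$ and simple $\mathcal A$-measurable $\zeta$ with $\|\zeta\|\le1$. Pass to the limit, and let $\zeta$ be the direction of $E(\eta\mid\mathcal A)-E\eta$.

**(F3)** If the $\eta_i$ are real i.i.d. and $n^{-1/2}\sum_{i\le n}\eta_i$ is tight, then $E\eta_1^2<\infty$.

Indeed, let $\varphi$ be the characteristic function of $\eta_1$. Tightness gives $t>0$ with $|\varphi(t/\sqrt n)|^{2n}\ge1/2$ for all $n$. Hence $n(1-|\varphi(t/\sqrt n)|^2)\le\log2$, and Fatou's lemma gives $E(\eta_1-\eta_2)^2<\infty$.

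## 4. Linearisation

### 4.1 The embedding

By negative type, the kernel $\kappa(x,x')=|x|+|x'|-d(x,x')$ is positive semidefinite. So $\kappa(x,x')=\langle\phi(x),\phi(x')\rangle$ for a map $\phi$ into a separable Hilbert space, with
$$\|\phi(x)\|^2=2|x|,\qquad \|\phi(x)-\phi(x')\|^2=2d(x,x').$$
Put $a(x)=\phi(x)-E\phi(X)$, so that $\langle a(x),a(x')\rangle=A(x,x')$. Define $b(y)$ in the same way.

The triangle inequality gives $0\le\kappa(x,x')\le2\min(|x|,|x'|)$. Since $A$ is the doubly centred version of $\kappa$,
$$|A-\kappa|\le4E|X|,\qquad |A(x,x')|\le c\min(1+|x|,1+|x'|),\tag{4}$$
where $c=2+4E|X|+4E|Y|$. The analogous bounds hold for $B$.

Let $\xi(z)=a(x)\otimes b(y)$ and $\Sigma=E\xi(Z)$. With bars denoting sample means,
$$\operatorname{dcov}(X,Y)=\|\Sigma\|^2,\qquad \operatorname{dcov}_k(X,Y)=\|\bar\xi_k-\bar a_k\otimes\bar b_k\|^2,\qquad f_{XY}(z)=\langle\xi(z),\Sigma\rangle.\tag{5}$$
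In particular, for ergodic data the Hilbert-space ergodic theorem gives $D_k\to D$ almost surely.

Call a measurable function $R$ an *envelope* for the pair $(X,Y)$ if $R(z)^2\ge(1+|x|)(1+|y|)$. We also write $R$ for $R(Z)$. By (4),
$$|\langle\xi(z),\xi(z')\rangle|\le c^2\min(R(z),R(z'))^2,\qquad \|\xi(z)\|,\ \|a(x)\|,\ \|b(y)\|\le cR(z).\tag{6}$$
Hence $|f_{XY}(z)|\le c^2E\min(R(z),R)^2$. The right side is a nondecreasing function of $R(z)$, so
$$Q_{|f_{XY}(Z)|}(u)\le c^2H_R(u).\tag{7}$$

### 4.2 A maximal inequality at scale $n^{3/4}$

**Lemma 6.** Suppose that $R\ge1$ satisfies (M$_0$). Let $\eta_i=g(Z_i)$ take values in a separable Hilbert space, with $\|g(z)\|\le R(z)$. Then $ER<\infty$ and
$$E\max_{k\le n}\Big\|\sum_{i\le k}(\eta_i-E\eta_i)\Big\|=o(n^{3/4}).$$

*Proof.* Write $Q=Q_R$ and $H=H_R$. Since $Q(u)^2\le H(u)/u$, condition (M$_0$) gives $Q(u)=o(u^{-3/4})$. Thus $ER<\infty$.

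Fix $v\in(0,1)$, and put $M=Q(v)$ and $q=N(v)$. Let $\eta_i'$ be the radial projection of $\eta_i$ onto the ball of radius $M$. Then
$$E\|\eta_i'\|^2\le H(v),\qquad E\|\eta_i-\eta_i'\|\le E(R-M)_+=\int_0^v(Q-M).$$

Let $E_i$ be conditional expectation given $Z_1,\dots,Z_i$, with $E_i=E$ for $i\le0$. Decompose
$$\eta_i'-E\eta_i'=\sum_{j=0}^{q-1}\Delta_{ij}+(E_{i-q}\eta_i'-E\eta_i'),\qquad\Delta_{ij}=E_{i-j}\eta_i'-E_{i-j-1}\eta_i'.$$
For fixed $j$, the $\Delta_{ij}$ are martingale differences in $i$. For fixed $i$, they are orthogonal in $j$, so $\sum_jE\|\Delta_{ij}\|^2\le H(v)$. Doob's inequality and Cauchy–Schwarz give
$$\sum_{j<q}E\max_{k\le n}\Big\|\sum_{i\le k}\Delta_{ij}\Big\|\le2\sum_{j<q}\Big(\sum_{i\le n}E\|\Delta_{ij}\|^2\Big)^{1/2}\le2\sqrt{nqH(v)}.$$
By (F2), $E\|E_{i-q}\eta_i'-E\eta_i'\|\le8M\alpha_q\le8Mv$. Adding the three contributions,
$$E\max_{k\le n}\Big\|\sum_{i\le k}(\eta_i-E\eta_i)\Big\|\le2\sqrt{nN(v)H(v)}+8n\int_0^vQ.\tag{8}$$

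For large $n$, take $v=v_n=\inf\{u:N(u)\le nu\}$. Then $1/n\le v_n\to0$. Right-continuity gives $N(v)\le nv$, and monotonicity gives $N(u)\ge nv$ for all $u<v$. Put
$$\epsilon_n=\sup_{u\le v_n}\big(uN(u)H(u)^2\big)^{1/4},$$
which tends to $0$ by (M$_0$). Then
$$N(v)H(v)\le\epsilon_n^2\sqrt{N(v)/v}\le\epsilon_n^2\sqrt n,$$
and for $u<v$,
$$Q(u)\le\sqrt{H(u)/u}\le\epsilon_nu^{-3/4}(nv)^{-1/4}.$$
So $\int_0^vQ\le4\epsilon_nn^{-1/4}$, and (8) is at most $34\,\epsilon_nn^{3/4}$. ∎

### 4.3 The remainder

For a sequence $x=(x_k)$ put $\|x\|_{n,s}=\max_{1\le k\le n}\sqrt n\,(k/n)^s|x_k|$. Define $\rho_k$ by
$$\operatorname{dcov}_k(X,Y)-\operatorname{dcov}(X,Y)=\frac2k\sum_{i\le k}\big(f_{XY}(Z_i)-Ef_{XY}(Z)\big)+\rho_k .$$

**Lemma 7.** If some envelope for $(X,Y)$ satisfies (M$_0$), then $\|\rho\|_{n,s}\to0$ in probability for every $s>1/2$.

*Proof.* By (5),
$$\rho_k=\|\bar\xi_k-\Sigma-\bar a_k\otimes\bar b_k\|^2-2\langle\Sigma,\bar a_k\otimes\bar b_k\rangle.$$
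Let $S_k=\sum_{i\le k}(\xi(Z_i)-\Sigma,\,a(X_i),\,b(Y_i))$, in the direct sum of the three Hilbert spaces. Then
$$|\rho_k|\le K\|S_k\|^2/k^2,\qquad K=2+\|\Sigma\|+\sup_k\|\bar a_k\|\|\bar b_k\|.$$
The ergodic theorem shows that $K<\infty$ almost surely.

By (6) and Lemma 6, $E\max_{k\le m}\|S_k\|=o(m^{3/4})$. Splitting into dyadic blocks and using $s/2-1/4>0$,
$$E\max_{k\le n}k^{s/2-1}\|S_k\|\le C_s\sum_{2^j\le n}2^{j(s/2-1)}E\max_{k\le2^{j+1}}\|S_k\|=o(n^{s/2-1/4}).$$
Therefore
$$\|\rho\|_{n,s}\le Kn^{1/2-s}\Big(\max_{k\le n}k^{s/2-1}\|S_k\|\Big)^2=o_P(1).\qquad∎$$

## 5. Sufficiency

**Proof of Theorem 2.** The function $R=1+|x|+|y|$ is an envelope for each of the pairs $(X,Y)$, $(X,X)$ and $(Y,Y)$. By Lemma 7, it is enough to prove (2) with $D_k-D$ replaced by $T_k/k$, where $T_k=2\sum_{i\le k}(f(Z_i)-D)$.

The pointwise bound preceding (7) holds for all three coordinates of $f$. So the absolute value of any linear combination of them has quantile function $O(H_R)$. By (M), fact (F1) applies to every such combination.

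Hence $n^{-1/2}T_{\lfloor n\lambda\rfloor}$ is tight, and its limit points have continuous paths. Their increments are independent because $\alpha_j\to0$. By the Cramér–Wold device, the increment over $[\lambda,\lambda']$ is centred normal with covariance $(\lambda'-\lambda)\Gamma$. Thus $n^{-1/2}T_{\lfloor n\lambda\rfloor}\rightsquigarrow\Gamma^{1/2}W(\lambda)$, which proves (2) on $[\delta,1]$ for every $\delta>0$.

Near zero, the maximal bound in (F1) gives
$$E\max_{1\le k\le\delta n}n^{1/2-s}k^{s-1}|T_k|\le Cn^{1/2-s}\sum_{2^j\le\delta n}2^{j(s-1/2)}\le C'\delta^{s-1/2}.$$
Also $\lambda^{s-1}W(\lambda)\to0$ almost surely as $\lambda\to0$. Letting $\delta\to0$ proves (2).

For the first coordinate, the argument uses only an envelope for $(X,Y)$. If $\operatorname{dcov}(X,Y)=0$, then $\Sigma=0$, so $f_{XY}=0$ by (5).

It remains to check the sufficient conditions. In case 1, $H_R\le ER^2$, so (M) holds. In cases 2 and 3, $N(u)=O(u^{-\theta})$ with $\theta=1/r$ and $\theta=0$ respectively. Hardy's inequality gives
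$$\int_0^1u^{-\theta}\Big(\int_u^1Q_R^2\Big)^2du\le\frac4{(1-\theta)^2}\int_0^1u^{2-\theta}Q_R(u)^4\,du.$$
Since $Q_R(u)>t$ if and only if $u<P(R>t)$, we get
$$\int_0^1u^{-\theta}H_R(u)^2\,du\le C_\theta\int_0^1u^{2-\theta}Q_R(u)^4\,du=\frac{4C_\theta}{3-\theta}\,I_\theta(R).$$

Finally, let $p=4/(3-\theta)$. By Markov's inequality,
$$t^3P(R>t)^{3-\theta}\le(ER^p)^{2-\theta}\,t^{p-1}P(R>t),$$
and the right side is integrable if $ER^p<\infty$. ∎

**Proof of Corollary 5.** We use the following observation. If $\|x\|_{n,s}=O_P(1)$ and $e_k=o(|x_k|)$ almost surely, then $\|e\|_{n,s}=o_P(1)$. Indeed, for each $\epsilon>0$ there is a finite random $m$ such that
$$\|e\|_{n,s}\le n^{1/2-s}m^s\max_{k\le m}|e_k|+\epsilon\|x\|_{n,s}.$$

Both distance variances are positive, because the embeddings are injective. Since $D_k\to D$ almost surely,
$$\operatorname{dcor}_k-\operatorname{dcor}=\nabla\Phi(D)^\top(D_k-D)+o(|D_k-D|)\quad\text{almost surely}.$$
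With (2) and the observation, this proves the first claim with the weight $(\lfloor n\lambda\rfloor/n)^s$.

For $k=\lfloor n\lambda\rfloor\ge1$, changing the weight to $\lambda^s$ causes a relative error of at most $(1+1/k)^s-1$. The observation shows that this is negligible. For $\lambda<1/n$, the process is bounded by $n^{1/2-s}$.

The second claim follows from the case $s=2$ by the continuous mapping theorem, since the limiting denominator is almost surely positive. ∎

## 6. Independent observations

Necessity rests on two lower bounds. The first measures the effect of inserting a run of distant points.

**Lemma 8.** Let the sample $x_1,\dots,x_k$ have distance variance $V'$, and put $\mu=k^{-1}\sum_i|x_i|$. Add $l$ copies of a point $x$, and let $V''$ be the new distance variance. Then
$$(k+l)(V''-V)-k(V'-V)\ \ge\ \frac{k^2l^2}{(k+l)^3}\,(|x|-2\mu)_+^2-l(V'+V).$$

*Proof.* Let $\bar\phi$ be the mean of the $\phi(x_i)$, and put $S=\sum_i(\phi(x_i)-\bar\phi)^{\otimes2}$. By (5), $\|S\|^2=k^2V'$.

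For the enlarged sample, $S$ becomes $S+\frac{kl}{k+l}\,w\otimes w$, where $w=\phi(x)-\bar\phi$. Since $\langle S,w\otimes w\rangle\ge0$,
$$(k+l)V''\ge\frac{k^2}{k+l}V'+\frac{k^2l^2}{(k+l)^3}\|w\|^4.$$
Now use $k^2/(k+l)\ge k-l$ and $\|w\|^2\ge\frac12\|\phi(x)\|^2-\|\bar\phi\|^2\ge|x|-2\mu$. ∎

The second bound shows that (7) loses nothing essential in Euclidean space. After enlarging the probability space, there is a uniform variable $U$ on $(0,1)$ with $|X|=Q_{|X|}(U)$ almost surely.

**Lemma 9.** Let $X\in\mathbb R^d$ and $0\le\theta<1$. If $E[U^{-\theta}f_X(X)^2]<\infty$, then $I_\theta(|X|)<\infty$.

*Proof.* Put $g(x)=E\kappa(x,X)^2$. By (4), $g\le2f_X+32(E|X|)^2$, so $E[U^{-\theta}g(X)^2]<\infty$.

Partition $\mathbb R^d\setminus\{0\}$ into Borel cones $K_1,\dots,K_J$ such that any two unit vectors in the same cone are at distance at most $1$. If $x,x'\in K_j$ and $|x'|\le|x|$, then $|x-x'|\le(|x|-|x'|)+|x'|=|x|$. Hence $\kappa(x,x')\ge\min(|x|,|x'|)$ within each cone.

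Let $F_j(t)=P(|X|>t,\ X\in K_j)$, and let $F=\sum_jF_j$. Put
$$\Psi_j(t)=\int_0^t2wF_j(w)\,dw\ \ge\ t^2F_j(t).$$
For $x\in K_j$ we have $g(x)\ge\Psi_j(|x|)$, and therefore
$$g(x)^2\ge\int_0^{|x|}4tF_j(t)\Psi_j(t)\,dt\ge4\int_0^{|x|}t^3F_j(t)^2\,dt.$$
On $\{|X|>t\}$ we have $U<F(t)$. By Fubini's theorem and convexity,
$$E[U^{-\theta}g(X)^2]\ge4\int_{\{F>0\}}t^3F(t)^{-\theta}\sum_jF_j(t)^3\,dt\ge4J^{-2}I_\theta(|X|).\qquad∎$$

**Proof of Theorem 4.**

*Sufficiency in (a), (b) and (d).* Let $X$ and $Y$ be regular. Then $R=1+|X|+|Y|$ satisfies $Q_R(u)=o(u^{-3/4})$, so (M$_0$) holds by (3). Since $f_{XY}^2\le f_Xf_Y$, the vector $f(Z)$ is square integrable. Lemma 7 and Donsker's theorem give IP.

For (a), take $Y=X$. For (d), note that a bounded $Y$ is regular, and apply the delta method.

*Necessity in (a) and (b).* Put $T_n=\sqrt n(V_n-V)$. We show that $X$ is regular under the weaker hypothesis
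$$(T_n)\text{ is tight},\qquad\lim_{y\to\infty}y^{2/3}\limsup_nP(T_n>y)=0.\tag{9}$$

Suppose that, for some $\delta>0$, we have $P(|X|>t)\ge2\delta t^{-4/3}$ for arbitrarily large $t$. Choose $M$ with $\sup_nP(|T_n|>M)\le1/8$. Let $K$ be any number so large that $K^2>4M$ and $\epsilon:=\delta K^{-4/3}\le1/8$. Taking $n=\lfloor(t/K)^{4/3}\rfloor$, we get infinitely many $n$ with
$$P(|X|>Kn^{3/4})\ge\epsilon/n.$$

For such $n$, use independent coin flips to choose events $\mathcal E_i\subset\{|X_i|>Kn^{3/4}\}$ of probability exactly $\epsilon/n$, where $\mathcal E_i$ depends only on $X_i$ and its own coin. Let $V^{(i)}$ be the distance variance of $X_1,\dots,X_n$ with $X_i$ removed. Let $\mathcal F_i$ be the event that

- no $\mathcal E_j$ with $j\ne i$, $j\le n$, occurs;
- $\sqrt{n-1}\,|V^{(i)}-V|\le M$;
- $(n-1)^{-1}\sum_{j\ne i}|X_j|\le E|X|+1$.

For large $n$, $P(\mathcal F_i)\ge1/2$, and $\mathcal F_i$ is independent of $\mathcal E_i$. The events $\mathcal E_i\cap\mathcal F_i$ are disjoint, so their union has probability at least $\epsilon/2$.

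On this union, Lemma 8 with $k=n-1$ and $l=1$ gives $T_n\ge K^2-M-o(1)>K^2/2$. Hence
$$\limsup_nP(T_n>K^2/2)\ge\tfrac12\delta K^{-4/3}$$
for all large $K$, which contradicts (9).

So $t^{4/3}P(|X|>t)\to0$. By (3) and Lemma 7 for the pair $(X,X)$,
$$T_n=2n^{-1/2}\sum_{i\le n}(f_X(X_i)-V)+o_P(1).$$
Now (F3) gives $Ef_X(X)^2<\infty$, so $X$ is regular.

*Necessity in (d).* When $Y$ is bounded, the pairs $(X,Y)$ and $(Y,Y)$ have square-integrable envelopes. By Theorem 2, $\operatorname{dcov}_n(X,Y)$ and $\operatorname{dcov}_n(Y,Y)$ are asymptotically normal. With probability tending to one,
$$V_n=\frac{\operatorname{dcov}_n(X,Y)^2}{\operatorname{dcor}_n^2\,\operatorname{dcov}_n(Y,Y)}.$$
If $\operatorname{dcor}_n$ is also asymptotically normal, then $T_n$ equals, up to $o_P(1)$, a linear combination of three sequences that each have a normal limit. A union bound gives (9).

*Part (c).* If $I_0(|X|)<\infty$, then $t^4P(|X|>t)^3\to0$ by monotonicity. Also $\int_0^1H_{1+|X|}^2<\infty$ by the Hardy estimate in Section 5, so (7) gives $Ef_X(X)^2<\infty$. The converse in $\mathbb R^d$ is Lemma 9 with $\theta=0$. ∎

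## 7. Necessity under mixing

### 7.1 A chain with a prescribed marginal law

Fix a Euclidean law for $Z$, and let $r\ge1$ and $\theta=1/r$. Let $\pi$ be the law of $(Z,U)$, where $U$ is uniform and $|X|=Q_{|X|}(U)$. For a state $\omega=(z,u)$ put
$$h(\omega)=u^\theta/2,\qquad\bar h=\int h\,d\pi,\qquad d\nu=(h/\bar h)\,d\pi.$$

Consider the following Markov chain. From $\omega$, with probability $h(\omega)$ it *renews*, by drawing a fresh state from $\nu$. Otherwise it stays at $\omega$. Its transition operator on $L^2(\pi)$ is
$$\Pi g=(1-h)g+h\langle h,g\rangle/\bar h.$$
This operator is self-adjoint and positive semidefinite, and $\Pi1=1$. In particular $\pi$ is invariant. Let $\omega_i=(Z_i,U_i)$ be the stationary chain.

**Mixing rate.** Let $w_m$ be the probability of a renewal $m$ steps after a given renewal, with $w_0=1$. For $m\ge1$,
$$w_m=\frac{\langle h,\Pi^{m-1}h\rangle}{\bar h}=\bar h+\frac{\langle h-\bar h,\Pi^{m-1}(h-\bar h)\rangle}{\bar h}\ge\bar h.$$
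Put $e_n=(1-h)^{\lceil n/2\rceil}$. Decomposing according to the first and the last renewal,
$$\begin{aligned}\Pi^n(\omega,d\omega')&\ge\sum_{i+j\le n-1}(1-h(\omega))^ih(\omega)\,w_{n-1-i-j}\,(1-h(\omega'))^j\,\nu(d\omega')\\&\ge(1-e_n(\omega))(1-e_n(\omega'))\,\pi(d\omega').\end{aligned}$$
The second line keeps only the terms with $0\le i,j<\lceil n/2\rceil$. By the Markov property,
$$\beta_n\le\int\|\Pi^n(\omega,\cdot)-\pi\|_{TV}\,\pi(d\omega)\le2\int e_n\,d\pi\le2\int_0^1e^{-nu^\theta/4}\,du=O(n^{-r}).$$

**Runs.** Let $t_0+1<t_1+1<\cdots$ be the renewal times. For $j\ge1$, the $j$th run occupies $(t_{j-1},t_j]$. Denote its length by $L_j$ and its state by $\omega^{(j)}=(X^{(j)},Y^{(j)},U^{(j)})$.

The pairs $(\omega^{(j)},L_j)$ are i.i.d., with $\omega^{(j)}\sim\nu$ and $P(L_j>l\mid\omega^{(j)})=(1-h(\omega^{(j)}))^l$. Consequently
$$t_m/m\to1/\bar h\ \text{ almost surely},\qquad h^{-2}\le E(L_j^2\mid\omega^{(j)})\le2h^{-2}.$$
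For any measurable real function $g$,
$$\max_{k\le n}\Big|\sum_{i\le k}g(Z_i)\Big|=O_P(\sqrt n)\quad\Longrightarrow\quad E[U^{-\theta}g(Z)^2]<\infty.\tag{10}$$
Indeed, the hypothesis gives $\sum_{j\le m}L_j\,g(X^{(j)},Y^{(j)})=O_P(\sqrt m)$. By (F3), $\int h^{-2}g^2\,d\nu<\infty$, which is the conclusion.

### 7.2 Proof of Theorem 3

By a union bound, (c) implies $I_{1/r}(1+|X|+|Y|)<\infty$. So (c) implies (a) by Theorem 2. Clearly (a) implies (b).

Assume (b). Then IP holds for the sequence of Section 7.1, with $\theta=1/r<1$. By symmetry between $X$ and $Y$, it suffices to prove $I_\theta(|X|)<\infty$. Write $Q=Q_{|X|}$.

*Step 1: continuity of the limit forces (M$_0$).* Since $\theta<1$, we have $EL_1^2<\infty$. Hence $\max_{j\le m}L_j=o(\sqrt m)$ almost surely.

Take $n=\lceil2m/\bar h\rceil$, so that $P(t_m\le n)\to1$. The limit of $G_n$ is continuous, so $G_n$ is asymptotically equicontinuous. This gives
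$$\max_{j\le m}\big|t_j(V_{t_j}-V)-t_{j-1}(V_{t_{j-1}}-V)\big|=o_P(\sqrt m).$$

Apply Lemma 8 with $k=t_{j-1}$ and $l=L_j$, for $m/2<j\le m$. By ergodicity, $V_k$ and $k^{-1}\sum_{i\le k}|X_i|$ are almost surely bounded in $k$. There is also a constant $c_0>0$ such that, almost surely for large $m$, $t_{j-1}^2/t_j^3\ge c_0/m$ for all these $j$. Therefore
$$\max_{m/2<j\le m}L_j|X^{(j)}|=o_P(m^{3/4}).$$
The runs are i.i.d., so
$$m\,P\big(L_1|X^{(1)}|>\epsilon m^{3/4}\big)\to0\qquad\text{for every }\epsilon>0.\tag{11}$$

Put $u_m=m^{-1/(1+\theta)}$, so that $P(U^{(1)}\le u_m)=1/m$. If $U^{(1)}\le u_m$, Bernoulli's inequality shows that $L_1>\lfloor u_m^{-\theta}\rfloor$ with conditional probability at least $1/2$. Thus
$$P\big(L_1|X^{(1)}|\ge u_m^{-\theta}Q(u_m)\big)\ge\frac1{2m}.$$
Comparing with (11) gives $u_m^{-\theta}Q(u_m)=o(m^{3/4})$, that is,
$$Q(u_m)=o\big(u_m^{-(3-\theta)/4}\big).$$
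Since $Q$ is monotone and $u_{m+1}/u_m\to1$, the same estimate holds as $u\to0$. By (3), the envelope $1+|X|$ for the pair $(X,X)$ satisfies (M$_0$).

*Step 2: the linear term.* Lemma 7 now applies to $(X,X)$. Together with IP, it gives
$$\max_{k\le n}\Big|\sum_{i\le k}(f_X(X_i)-V)\Big|=O_P(\sqrt n).$$
By (10) and $EU^{-\theta}<\infty$, we get $E[U^{-\theta}f_X(X)^2]<\infty$. Lemma 9 gives $I_\theta(|X|)<\infty$. ∎

### 7.3 Proof of Theorem 1

For $r>1$ put $p_*=4/(3-1/r)$. Then (1) says $p\ge p_*$, and sufficiency follows from Theorem 2.

If $r>1$ and $p<p_*$, take $Y=X$ with $P(X>t)=t^{-p_*}$ for $t\ge1$. This law has $p$ moments, but $I_{1/r}(X)\ge\int_1^\infty dt/t=\infty$. Theorem 3 supplies the counterexample.

For $r\le1$ it is enough to treat $r=1$. Use the chain of Section 7.1 with $\theta=1$ and $X=Y=\mathbf 1\{U<1/4\}$. By (5),
$$V_k=4\bar X_k^2(1-\bar X_k)^2.$$
We have $\bar X_k\to1/4$ almost surely, and the derivative of $4x^2(1-x)^2$ at $1/4$ is nonzero. So IP would imply
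$$\max_{k\le n}\Big|\sum_{i\le k}(X_i-\tfrac14)\Big|=O_P(\sqrt n).$$
By (10), this would give $E[U^{-1}(X-\tfrac14)^2]<\infty$, which is false. ∎

## References

- **[DK]** H. Dette and M. Kroll, *Detecting practically significant dependencies in metric spaces via distance correlations*, arXiv:2411.16177.
- **[DFG]** D. Diz-Castro, M. Febrero-Bande and W. González-Manteiga, *Kernel-based independence and mean independence tests for weakly dependent data*, arXiv:2604.28104.
- **[DMMW]** R. A. Davis, M. Matsui, T. Mikosch and P. Wan, *Applications of distance correlation to time series*, Bernoulli 24 (2018); arXiv:1606.05481.
- **[DMR]** P. Doukhan, P. Massart and E. Rio, *The functional central limit theorem for strongly mixing processes*, Ann. Inst. H. Poincaré Probab. Statist. 30 (1994).
- **[DP]** H. Dehling and W. Philipp, *Almost sure invariance principles for weakly dependent vector-valued random variables*, Ann. Probab. 10 (1982).
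- **[GS]** D. Ghoshal and X. Shao, *Resampling-free inference for time series via RKHS embedding*, arXiv:2601.13468.
- **[J]** S. Janson, *On distance covariance in metric and Hilbert spaces*, arXiv:1910.13358.
- **[KB]** V. S. Koroljuk and Yu. V. Borovskich, *Theory of U-Statistics*, Kluwer, 1994.
- **[L]** R. Lyons, *Distance covariance in metric spaces*, Ann. Probab. 41 (2013).
- **[LRR]** S. Leyder, J. Raymaekers and P. J. Rousseeuw, *Robust distance covariance*, arXiv:2403.03722.
- **[MPU]** F. Merlevède, M. Peligrad and S. Utev, *Sharp conditions for the CLT of linear processes in a Hilbert space*, J. Theoret. Probab. 10 (1997).
- **[R95]** E. Rio, *A maximal inequality and dependent Marcinkiewicz–Zygmund strong laws*, Ann. Probab. 23 (1995).
- **[R17]** E. Rio, *Asymptotic Theory of Weakly Dependent Random Processes*, Springer, 2017.
- **[SSGF]** D. Sejdinovic, B. Sriperumbudur, A. Gretton and K. Fukumizu, *Equivalence of distance-based and RKHS-based statistics in hypothesis testing*, Ann. Statist. 41 (2013).
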